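\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{design}{Design condition}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}[1]{\medskip\noindent\emph{Proof of #1:}}
\newcommand{\pfend}{\hfill$\blacksquare$}

\begin{document}

\title{Exact performance limits of plug-and-play secondary frequency control and a distributed scheme that attains them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider secondary frequency controllers that must keep every lossless power network stable, and determine how well they can perform. After a load step $d$, any linear controller of this kind that uses frequency and generation measurements, even a centralized one, accumulates a frequency error of at least $|d|\sum_j a_j^2\tau_j/(2\lambda_j)$. Here $a_j$ is the share of generator $j$, $\lambda_j$ is the known lower bound on its damping, and $\tau_j$ is twice the sum of the reciprocals of its right half-plane zeros. For a hydro system with inertia $M$, zero $z$ and damping $\Lambda\le Mz/8$, the least possible frequency nadir is $|d|/\sqrt{M\Lambda z}$. We then construct a distributed scheme that comes arbitrarily close to both bounds. It applies to all stable linear generation dynamics with nonzero static gain and needs only local frequency measurements. On the nonlinear network it converges to the optimal power allocation from an explicit region. Its worst-case transient cost is exactly that of the best controller that knows the network, its state and the demand in advance.
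\end{abstract}

\section{Introduction}

\textbf{Motivation:}
Secondary frequency control returns the frequency to its nominal value after a change of demand, and should share that change among the generators at least cost. When many units take part and the grid is often reconfigured, one wants controllers that are tuned from local data and remain stable in whatever network they are placed. This is known as plug-and-play operation.

Kasis, Monshizadeh and Lestas \cite{KML} obtained such a guarantee for high order generation dynamics. Their scheme, called DADOC, measures frequency and generation, and is stable when a linear matrix inequality (LMI) involving the local damping is feasible. In simulations it responds faster than distributed averaging proportional-integral (DAPI) control. This raises three questions about all possible designs. How fast can a plug-and-play scheme be? Is the dependence on damping a defect of the analysis? Which measurements improve performance? We answer them for the network and generator model of \cite{KML}.

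\textbf{Literature survey:}
The two standard families of schemes are DAPI control \cite{SDB,TBD} and Primal-Dual control \cite{MZL,KMDL}, which uses demand measurements or substitutes for them. Turbine dynamics of order one or two are treated in \cite{TD}, and linear dynamics of any order in \cite{KML}. DAPI control is shown in \cite{SP} to be stable for general plants and convex costs if its gain is small enough for the network at hand. Decentralized stability tests that go beyond passivity are given in \cite{PM,HL}. These works concern stability and steady state optimality.

Studies of transient performance evaluate or tune given controller structures \cite{PSMD,ATSJ,WJZ}, or derive upper bounds on the nadir from conditions on the devices \cite{HZH}. Pates \cite{P} shows that certain $H_2$ and $H_\infty$ optimal controllers of passive networks are decentralized, when the inputs act directly at the network ports. The constraints that hydro zeros place on the design for an aggregate system model are discussed in \cite{BJD}. To our knowledge, the best performance compatible with a plug-and-play guarantee has not been determined.

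We use several classical ideas. Stability against all passive environments forces passivity \cite{CH,KS}; we need a version in which the environments are only swing networks. Bounding a passive system through the zeros of its scattering matrix is the method of broadband matching \cite{Fano,Youla}. The constant $\tau_j$ is the cheap control tracking cost of \cite{QD}. Wave variables are familiar from teleoperation \cite{AS}, and have been used against communication delays in frequency control \cite{LWL}.

\textbf{Main contributions:}
\begin{enumerate}
\item We find the least integrated frequency error of linear plug-and-play schemes (Theorem~\ref{th:time}). The bound holds on every network, allows arbitrary communication, and assumes nothing beyond the absence of unstable poles. A weaker bound holds for nonlinear passive schemes (Proposition~\ref{pr:nl}).
\item We find the least frequency nadir for weakly damped hydro systems (Theorem~\ref{th:nadir}). It diverges as the damping tends to zero.
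\item We give a distributed scheme for which these bounds are tight (Theorem~\ref{th:main}). It is designed from one Riccati equation per generator, and has no feasibility condition.
\item We prove that no controller has a smaller worst-case transient cost than this scheme, whatever it knows or measures (Theorem~\ref{th:minimax}).
\end{enumerate}

\textbf{Paper structure:}
Section~\ref{sec:pre} collects standard facts and Section~\ref{sec:prob} formulates the problem. The controller is introduced in Section~\ref{sec:ctrl} and analysed in Section~\ref{sec:stab}. The limits are stated in Section~\ref{sec:lim} and discussed, with examples, in Section~\ref{sec:disc}. Section~\ref{sec:con} concludes. Proofs are in the appendix.

\section{Preliminaries}\label{sec:pre}

We write $\ii$ for the imaginary unit, $\mathbb C_+$ for the open right half-plane, $\hat x$ for a Laplace transform and $\one$ for the vector of ones. Transfer functions are real and rational. A matrix function is \emph{Schur} if it has no poles in $\mathbb C_+$ and its norm is at most one on the imaginary axis. Its norm is then at most one in $\mathbb C_+$. A square matrix function $Y$ is \emph{positive real} if $\Re x^HY(s)x\ge0$ for all $x$ and all $s\in\mathbb C_+$ that are not poles. We use the following known facts.

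(F1) \cite{Mid} If a scalar $H$ has no poles in the closed right half-plane and $H(0)=1$, then
\[
-H'(0)=2\sum_{z\in\mathbb C_+,\ H(z)=0}\Re\frac1z-\frac2\pi\int_0^\infty\log|H(\ii\nu)|\,\frac{d\nu}{\nu^2}.
\]
Zeros are always counted with multiplicity.

(F2) \cite{AV} If a scalar $Z$ is positive real and $sZ(s)\to c<\infty$ as $s\to\infty$, then $Z(s)=\int s(s^2+\nu^2)^{-1}d\mu(\nu)$ for a positive measure $\mu$ of mass $c$ on $[0,\infty)$. If $\mu$ consists of an atom at $0$ and $n$ other atoms, then $1/Z(s)=s/c+\sum_{k=1}^n b_ks/(s^2+b_k/m_k)$ with $b_k,m_k>0$ (Foster's theorem).

(F3) \cite{KwS} For a stabilizable and observable linear-quadratic problem, the algebraic Riccati equation has a stabilizing solution $P>0$, which gives the optimal cost. The finite horizon optimal costs converge to this cost.

\section{Problem Formulation}\label{sec:prob}

\subsection{Network model}

The network is a connected graph $(N,E)$ with lossless lines and constant voltages. The buses in $G\subseteq N$ carry controlled generators. The angle $\theta_j$ and frequency deviation $\omega_j$ of bus $j$ obey
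\begin{equation}\label{swing}
\dot\theta_j=\omega_j,\qquad M_j\dot\omega_j=p^M_j-p^L_j-\Lambda_j\omega_j-\sum_{k}b_{jk}\sin\eta_{jk},
\end{equation}
where $\eta_{jk}=\theta_j-\theta_k$, and $b_{jk}=b_{kj}$ is positive on lines and zero otherwise. The net demand $p^L_j$ is unknown, and $p_j^M=0$ for $j\notin G$. As in \cite{KML}, the designer knows a lower bound $\lambda_j>0$ on the damping at each $j\in G$. We put $\lambda_j=0$ for $j\notin G$ and $\lambda=\diag(\lambda_j)_{j\in G}$.

A network containing $G$ is \emph{admissible} if $\Lambda_j>\lambda_j$ and $M_j\ge0$ at all buses, with $M_j>0$ on $G$. Its size, topology, susceptances and inertias are otherwise arbitrary. In a \emph{linearized} network the variables denote deviations and the flows are $L\theta$, where $L$ is the Laplacian of any connected weighted graph on $N$. We write $M=\sum_NM_j$, $\Lambda=\sum_N\Lambda_j$ and $\omega_c=\sum_NM_j\omega_j/M$.

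\subsection{Generation dynamics}

Generator $j\in G$ has a scalar input $u_j$ and satisfies
\begin{equation}\label{gen}
\dot x_j=A_jx_j+B_ju_j,\qquad p^M_j=C_jx_j+D_ju_j .
\end{equation}
The matrix $A_j$ is Hurwitz, and the transfer function $g_j(s)$ has static gain $K_j=g_j(0)\ne0$. Without loss of generality $(C_j,A_j)$ is observable. For $r\ge0$ define
\begin{equation}\label{tau}
\tau_j(r)=2\sum_{z\in\mathbb C_+,\ g_j(z)=0}\Re\frac1z+\frac1\pi\int_0^\infty\log\Big(1+\frac{r\nu^2}{|g_j(\ii\nu)|^2}\Big)\frac{d\nu}{\nu^2}.
\end{equation}
By dominated convergence, $\tau_j(r)$ decreases to $\tau_j:=\tau_j(0)$ as $r\downarrow0$.

\subsection{Optimal generation regulation}

For $q_j>0$, the desired allocation minimizes $\sum_G\frac12q_j(p_j^M)^2$ subject to $\sum_Gp^M_j=\sum_Np_j^L$. It is
\[
p_j^*=a_j\sum_{k\in N}p^L_k,\qquad a_j=\frac{1/q_j}{\sum_{k\in G}1/q_k}.
\]
\begin{assumption}\label{as}
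With $p^M=p^*$ and $\omega=0$, the network \eqref{swing} has an equilibrium with $|\eta^*_{jk}|<\pi/2$ on every line.
\end{assumption}

We call this the \emph{optimal equilibrium}. A \emph{load step of size $d$} is a change of the demands at $t=0$ by constants with sum $d\neq0$, with the generators and controllers at equilibrium up to that time. The optimal equilibrium then refers to the new demand.

Let $r=(r_j)_{j\in G}$ be weights on the ramping of the inputs. Either all are zero ($r=0$) or all are positive ($r>0$). Our results are expressed through the constant
\begin{equation}\label{Theta}
\Theta_r=\sum_{j\in G}\frac{a_j^2\,\tau_j(r_j)}{2\lambda_j}.
\end{equation}

\subsection{Problem statement}

A \emph{scheme} is a causal rule that generates $u=(u_j)_{j\in G}$ from the frequencies $\omega_G=(\omega_j)_{j\in G}$ and from any signals inside the generators \eqref{gen}. Communication is unrestricted. A scheme is \emph{linear} if it is finite-dimensional, linear and time-invariant, and forms a well-posed system with \eqref{gen}.

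\begin{definition}
A linear scheme is \emph{plug-and-play} if, on every linearized admissible network, the closed loop has no eigenvalue in $\mathbb C_+$.
\end{definition}

\begin{definition}
A scheme is \emph{$r$-passive} if, started at an equilibrium with generation $p^0$ and driven by any bounded piecewise continuous $\omega_G$, it gives for all $T$
\begin{equation}\label{pass}
W(T):=\int_0^T\sum_{j\in G}\Big[\lambda_j\omega_j^2-\omega_j(p^M_j-p_j^0)-\frac{r_j\dot u_j^2}{4\lambda_j}\Big]dt\ \ge0 .
\end{equation}
For $r>0$ this includes the requirement that $u$ be absolutely continuous.
\end{definition}

The first definition is a minimal stability requirement. The second is the usual passivity condition when $r=0$. For $r>0$ it also limits the control effort.

We use three measures of performance. The first is the integrated frequency error $\int_0^\infty a^T\omega_G\,dt$. Its modulus is a lower bound on $\int_0^\infty\max_j|\omega_j|\,dt$. The second is the nadir, that is, the largest frequency deviation. The third is the transient cost $V(T)+J(T)-V(0)$, where
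\begin{align*}
V&=\sum_{j\in N}\tfrac12M_j\omega_j^2+\sum_{(j,k)\in E}b_{jk}\int_{\eta^*_{jk}}^{\eta_{jk}}(\sin\phi-\sin\eta_{jk}^*)\,d\phi,\\
J(T)&=\int_0^T\Big[\sum_{j\in N}(\Lambda_j-\lambda_j)\omega_j^2+\sum_{j\in G}\frac{r_j\dot u_j^2}{4\lambda_j}\Big]dt .
\end{align*}
Here $V$ is the classical energy function of transient stability analysis \cite{BH}, and $J$ penalizes frequency deviation and ramping.

\emph{Problem:} Find the best achievable value of each measure, and a distributed scheme that achieves it while converging to the optimal equilibrium.

\section{Distributed wave averaging controller}\label{sec:ctrl}

Fix $r>0$. Append the input to the state of each generator by setting $\xi_j=(x_j,u_j)$. Then $\dot\xi_j=\mathcal A_j\xi_j+\mathcal B_j\dot u_j$ and $p^M_j=\mathcal C_j\xi_j$, with
\[
\mathcal A_j=\begin{bmatrix}A_j&B_j\\0&0\end{bmatrix},\quad
\mathcal B_j=\begin{bmatrix}0\\1\end{bmatrix},\quad
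\mathcal C_j=\begin{bmatrix}C_j&D_j\end{bmatrix},\quad
h_j=\frac1{K_j}\begin{bmatrix}-A_j^{-1}B_j\\1\end{bmatrix}.
\]
The vector $h_j$ is the steady state with unit output: $\mathcal A_jh_j=0$ and $\mathcal C_jh_j=1$. Let $P_j$ be the stabilizing solution of
\begin{equation}\label{are}
\mathcal A_j^TP_j+P_j\mathcal A_j+\mathcal C_j^T\mathcal C_j-r_j^{-1}P_j\mathcal B_j\mathcal B_j^TP_j=0,
\end{equation}
and put $\gamma_j=\mathcal B_j^TP_jh_j$ and $F_j=\mathcal B_j^TP_j/\gamma_j$. We define an incoming and an outgoing wave at each generator,
\[
w_j=p^M_j-2\lambda_j\omega_j,\qquad y_j=\gamma_j\dot u_j+F_j\xi_j .
\]

\begin{lemma}\label{le:lq}
The solution $P_j$ exists and is positive definite, $\gamma_j^2=r_j$, and $h_j^TP_jh_j=\tau_j(r_j)$. For every input and every constant $\bar p$,
\begin{align}
\tfrac{d}{dt}\big[(\xi_j-h_j\bar p)^TP_j(\xi_j-h_j\bar p)\big]+(p_j^M-\bar p)^2+r_j\dot u_j^2&=(y_j-\bar p)^2,\label{id1}\\
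\tfrac{d}{dt}\big[h_j^TP_j\xi_j\big]&=y_j-p_j^M.\label{id2}
\end{align}
\end{lemma}

Take any connected communication graph on $G$, with weights $\alpha_{jk}=\alpha_{kj}\geq0$ and Laplacian $\mathcal L$. The generators exchange the signals $\pi_j=q_jw_j$ and apply
\begin{equation}\label{ctrl}
\gamma_j\dot u_j=p^M_j-F_j\xi_j-2\lambda_j\omega_j-\lambda_jq_j\sum_{k}\alpha_{jk}(\pi_j-\pi_k).
\end{equation}
In terms of waves this is $y_j=w_j-\lambda_jq_j(\mathcal L\pi)_j$: the outgoing waves are local averages of the incoming ones. The reason for this choice is that the unknown optimum $p^*_j$ shifts both waves by the same amount in the energy balance. The controller can therefore keep the outgoing waves as close to $p^*$ as the incoming ones without knowing $p^*$.

\begin{remark}\label{re:copy}
Only the frequency has to be measured. The signals $x_j$ and $p^M_j$ in \eqref{ctrl} can be taken from a copy of \eqref{gen} driven by $u_j$. The error of the copy obeys $\dot{\tilde x}_j=A_j\tilde x_j$. It is zero throughout a load step and does not affect local exponential stability.
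\end{remark}

\subsection{Equilibrium analysis}

\begin{lemma}\label{le:eq}
At every equilibrium of \eqref{swing}, \eqref{gen}, \eqref{ctrl}, meaning that $\eta$, $\omega$ and $\xi$ are constant, we have $\omega=0$ and $p^M=p^*$.
\end{lemma}

\section{Stability analysis}\label{sec:stab}

\subsection{Controller design condition}

\begin{design}\label{dc}
For each $j\in G$, $\ \lambda_jq_j^2\sum_k\alpha_{jk}\le\frac12$.
\end{design}

This condition does not involve the generation dynamics. Each generator can meet it by capping the weights of its own links.

\subsection{Main result}

Let $\mathcal D$ be the set of angles with $|\eta_{jk}+\eta_{jk}^*|<\pi$ on every line, and define
\begin{align*}
V_c&=\min_{(j,k)\in E}b_{jk}\big(2\cos\eta^*_{jk}-(\pi-2|\eta^*_{jk}|)\sin|\eta^*_{jk}|\big)>0,\\
\mathcal V&=V+\sum_{j\in G}\frac{(\xi_j-h_jp_j^*)^TP_j(\xi_j-h_jp_j^*)}{4\lambda_j}.
\end{align*}

\begin{theorem}\label{th:main}
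Let $r>0$, let Design condition~\ref{dc} hold, and apply \eqref{ctrl} to any admissible network that satisfies Assumption~\ref{as}.
\begin{enumerate}
\item[(i)] Every solution satisfies $\mathcal V(T)+J(T)\le\mathcal V(0)$ for all $T\geq0$. After a load step of size $d$ we have $\mathcal V(0)=V(0)+\frac12\Theta_rd^2$, so that
\begin{equation}\label{guar}
V(T)+J(T)\le V(0)+\tfrac12\Theta_rd^2 .
\end{equation}
\item[(ii)] The optimal equilibrium is locally exponentially stable. Every solution with $\eta(0)\in\mathcal D$ and $\mathcal V(0)<V_c$ stays in $\mathcal D$ and converges to it. If such a solution follows a load step of size $d$, then
\begin{equation}\label{perf}
-\frac1d\int_0^\infty a^T\omega_G\,dt=\Theta_r,\qquad \sup_t|\omega_c(t)|\le\sqrt{\frac{2V(0)+\Theta_rd^2}{M}} .
\end{equation}
\item[(iii)] The scheme is $r$-passive and plug-and-play. On a linearized network, (i) and (ii) hold for all initial states, with $V$ replaced by its quadratic counterpart.
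\end{enumerate}
\end{theorem}

\begin{remark}
For $C^3$ costs $c_j$ with $0<c_j''\le\bar q_j$, use $\pi_j=c_j'(w_j)$ and replace $q_j$ by $c_j''(w_j)$ in \eqref{ctrl} and by $\bar q_j$ in Design condition~\ref{dc}. Since $\mathcal L\pi=0$ at the optimum, the linearization there is \eqref{ctrl} with $q_j=c_j''(p_j^*)$. The optimum is therefore locally exponentially stable for these costs too.
\end{remark}

\section{Performance limits}\label{sec:lim}

\subsection{Integrated frequency error}

\begin{theorem}\label{th:time}
Let a linear scheme be plug-and-play. Suppose that a load step of size $d$, applied to a linearized admissible network at rest, gives $\omega\to0$ and $p^M\to ad$. Then
\begin{equation}\label{lim}
-\frac1d\int_0^\infty a^T\omega_G\,dt\ \ge\ \Theta_0=\sum_{j\in G}\frac{a_j^2\tau_j}{2\lambda_j}.
\end{equation}
If the linear scheme is $r$-passive with $r>0$, the same holds with $\Theta_r$ in place of $\Theta_0$. The vector $a$ of final shares may be arbitrary here.
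\end{theorem}

By \eqref{perf}, the scheme \eqref{ctrl} attains the bound $\Theta_r$ exactly, on every network. Letting $r\downarrow0$ shows that $\Theta_0|d|$ is the infimum of the integrated error over all linear plug-and-play schemes that reach the optimal allocation.

On networks with strong lines, where a load step has small $V(0)$, nonlinear passive schemes can gain at most about a factor of two.

\begin{proposition}\label{pr:nl}
Let a scheme, possibly nonlinear and time-varying, be $0$-passive, and let it keep $u$ bounded whenever $\omega_G$ is bounded and integrable. Suppose that, after a load step of size $d$, the system \eqref{swing}, \eqref{gen} converges to the optimal equilibrium. Then
\[
\liminf_{T\to\infty}\ -\frac1d\int_0^Ta^T\omega_G\,dt\ \ge\ \frac{\Theta_0}{2}-\frac{V(0)}{d^2}.
\]
\end{proposition}

\subsection{Frequency nadir}

\begin{theorem}\label{th:nadir}
Let a linear scheme be plug-and-play, and let each $g_j$ have a real zero $z_j>0$. Apply a load step of size $d$ to a linearized admissible network at rest.
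\begin{enumerate}
\item[(i)] With $\Lambda_0=\sum_N(\Lambda_j-\lambda_j)$,
\[
\sup_{t,\,j\in N}|\omega_j(t)|\ \ge\ \frac{|d|}{\Lambda_0+2\sqrt{\big(M+\sum_G\lambda_j/z_j\big)\sum_G\lambda_jz_j}} .
\]
\item[(ii)] Suppose that $z_j=z$ for all $j$, that $\Lambda\le Mz/8$, and that the step is spread over the buses in proportion to their inertia. Then
\begin{equation}\label{nadir}
\sup_t|\omega_c(t)|\ \ge\ \frac{|d|}{\sqrt{M\Lambda z}} .
\end{equation}
\end{enumerate}
\end{theorem}

The bound \eqref{nadir} is exact. For a single bus whose only zero in $\mathbb C_+$ is $z$, we have $V(0)=0$ and $\Theta_0=1/(\lambda_1z)$. The upper bound in \eqref{perf} then tends to $|d|/\sqrt{M\Lambda z}$ as $r\downarrow0$ and $\lambda_1\uparrow\Lambda$.

\subsection{Worst-case transient cost}

The last result concerns all input signals. It therefore covers controllers that know the network, its state and the future demand. It holds for the nonlinear model \eqref{swing}.

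\begin{theorem}\label{th:minimax}
Let $r>0$ and $\varepsilon>0$. Consider absolutely continuous inputs $u$ that start from their values before the load step.
\begin{enumerate}
\item[(i)] Take any admissible network that satisfies Assumption~\ref{as}. One can increase the inertias on $G$, attach finitely many uncontrolled machines, and choose a load step, an initial network state and a time $T$, so that every input gives
\[
V(T)+J(T)\ \ge\ V(0)+(1-\varepsilon)\tfrac12\Theta_rd^2 .
\]
\item[(ii)] For each $d\ne0$ there are an admissible network at rest, a load step of size $d$ with $V(0)=0$, and a time $T$, so that every input gives $J(T)\ge(1-\varepsilon)\frac12\Theta_rd^2$.
\end{enumerate}
\end{theorem}

Together with \eqref{guar}, this shows that the minimax value of $(V(T)+J(T)-V(0))/d^2$ is exactly $\Theta_r/2$. The distributed scheme \eqref{ctrl} attains it.

\section{Discussion}\label{sec:disc}

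\subsection{Comparison with existing literature}

Table~\ref{tab} summarizes the limits. They answer the three questions of the introduction.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Class of controllers & Measure & Lower bound & Scheme \eqref{ctrl}\\
\hline
Linear, plug-and-play & Integrated error & $\Theta_0|d|$ & attains it as $r\downarrow0$\\
Linear, $r$-passive & Integrated error & $\Theta_r|d|$ & attains it\\
Linear, plug-and-play, hydro & Nadir & $|d|/\sqrt{M\Lambda z}$ & attains it in the limit, on one bus\\
Arbitrary, full information & Worst-case transient cost & $\Theta_rd^2/2$ & attains it\\
\hline
\end{tabular}
\caption{Performance limits after a load step of size $d$.}\label{tab}
\end{table}

\emph{Speed.} The bound \eqref{lim} applies to every tuning of DAPI, of DADOC and of the scheme in \cite{TD} that is stable on all admissible networks. A central coordinator does not relax it. Neither does damping at uncontrolled buses.

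\emph{Damping.} Suppose that a unit with $a_j\ne0$ has a zero in $\mathbb C_+$. Letting $\lambda_j\downarrow0$ in \eqref{lim} shows that no linear scheme can restore the frequency and be stable for all positive values of $\Lambda_j$. So damping must enter any design condition such as that of \cite{KML}. Conversely, by Theorem~\ref{th:main}, any positive lower bound on the damping is enough.

\emph{Measurements.} When the generator models are known, measuring generation brings no gain, by Remark~\ref{re:copy}. Measuring demand does remove the limit \eqref{lim}. Indeed, by \eqref{id2}, adding to \eqref{ctrl} a decaying feedforward signal with integral $\tau_j(r_j)a_jd$ makes the integrated error zero. By Theorem~\ref{th:minimax}, however, it cannot reduce the worst-case transient cost.

The limits rely on the inertias and line strengths being unrestricted, as in \cite{KML}. Designs that use bounds on these quantities, such as \cite{PM}, need not obey them.

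\subsection{Applications of main results}

Consider first $g(s)=K/(1+T_gs)$ with $K>0$, and put $\rho=r/K^2$. Factorizing $1+\rho\nu^2(1+T_g^2\nu^2)$ gives $y=p^M+\tau(r)\dot p^M+\sqrt\rho\,T_g\ddot p^M$ with $\tau(r)=(\rho+2T_g\sqrt\rho)^{1/2}$. The controller \eqref{ctrl} becomes
\[
\sqrt r\,\dot u_j=\frac{\tau(r)-\sqrt\rho}{T_g}\,(p_j^M-Ku_j)-2\lambda_j\omega_j-\lambda_jq_j(\mathcal L\pi)_j .
\]
The term $p^M_j-Ku_j$ is the distinctive term of DADOC \cite{KML}. For first order turbines, it is thus part of the optimal controller.

Next consider a hydro unit, $g(s)=K(1-T_ws)/((1+T_gs)(1+T_ws/2))$. Here $z=1/T_w$ and $\tau=2T_w$. By \eqref{lim}, the integral gain of a single plug-and-play unit cannot exceed $\lambda_1/T_w$. Take $M=10$~s, $T_w=1$~s and a load step of $0.05$~p.u. in a $50$~Hz system. By \eqref{nadir}, every linear plug-and-play scheme lets the frequency fall by at least $0.79$~Hz if $\Lambda=1$~p.u., and by at least $1.58$~Hz if $\Lambda=0.25$~p.u. A controller tuned to this one bus can keep the nadir bounded as $\Lambda\to0$, since the undamped bus is stabilizable. The divergence is thus the price of the plug-and-play guarantee.

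\section{Conclusion}\label{sec:con}

We have determined the least integrated frequency error of linear plug-and-play secondary control, its least nadir for weakly damped hydro systems, and the minimax transient cost over all controllers. One distributed scheme, which measures only frequency, meets all three. The results assume lossless lines, constant voltages and linear generation dynamics without delays. We have not determined whether the bound of Proposition~\ref{pr:nl} for nonlinear schemes is tight.

\section*{Appendix}

Throughout, $e_j=p^M_j-p_j^*$ and $v_j=\dot u_j$. Differentiating $V$ along \eqref{swing} and subtracting the equilibrium equations gives
\begin{equation}\label{Vdot}
\dot V=\sum_G\omega_je_j-\sum_N\Lambda_j\omega_j^2,\qquad
\dot V+\dot J=\sum_G\Big[\omega_je_j-\lambda_j\omega_j^2+\frac{r_jv_j^2}{4\lambda_j}\Big].
\end{equation}

\pf{Lemma~\ref{le:lq}}
We drop the index $j$. The pair $(\mathcal A,\mathcal B)$ is stabilizable because $A$ is Hurwitz. An eigenvector of $\mathcal A$ is either a multiple of $h$ or of the form $(x,0)$ with $x$ an eigenvector of $A$. Hence $(\mathcal C,\mathcal A)$ is observable, and (F3) gives $P>0$.

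Multiplying \eqref{are} by $h$ on both sides gives $\gamma^2=r$. Also $Fh=1$. With $\tilde\xi=\xi-h\bar p$, completing the square in \eqref{are} gives
\[
\tfrac d{dt}\tilde\xi^TP\tilde\xi+(\mathcal C\tilde\xi)^2+rv^2=(\gamma v+F\tilde\xi)^2,
\]
which is \eqref{id1}. Multiplying \eqref{are} by $h^T$ on the left gives $h^TP\mathcal A=F-\mathcal C$, which yields \eqref{id2}.

Let $R(s)$ be the transfer function from $u$ to $y$. Its poles are eigenvalues of $A$, and its zeros are eigenvalues of the Hurwitz matrix $\mathcal A-r^{-1}\mathcal B\mathcal B^TP$. Put $H=g/R$. This is the transfer function from $y$ to $p^M$, and it has the same zeros in $\mathbb C_+$ as $g$. Since $R(0)=KFh=K$, we have $H(0)=1$. The transfer function from $y$ to $\xi$ equals $h$ at $s=0$, so \eqref{id2} gives $-H'(0)=h^TPh$. Averaging \eqref{id1} with $\bar p=0$ over a sinusoidal trajectory gives $|R(\ii\nu)|^2=|g(\ii\nu)|^2+r\nu^2$. Now (F1) gives $h^TPh=\tau(r)$. \pfend

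\medskip
For $r_j=0$ we instead define $H_j(s)=\prod_z(1-s/z)/(1+s/\bar z)$, where $z$ runs over the zeros of $g_j$ in $\mathbb C_+$, and $R_j=g_j/H_j$. In both cases $H_j$ and $R_j$ have no poles in the closed right half-plane, and
\begin{equation}\label{HR}
g_j=H_jR_j,\quad H_j(0)=1,\quad H_j'(0)=-\tau_j(r_j),\quad |R_j(\ii\nu)|^2=|g_j(\ii\nu)|^2+r_j\nu^2 .
\end{equation}
We write $g$, $H$ and $R$ for the corresponding diagonal matrices.

\pf{Lemma~\ref{le:eq}}
At an equilibrium all frequencies equal some $\bar\omega$, and $\xi_j=h_jp_j^M$, so $y_j=p^M_j$. Then \eqref{ctrl} reads $2\bar\omega/q_j=-(\mathcal L\pi)_j$. Summing over $G$ gives $\bar\omega=0$. Hence $\mathcal L\pi=0$, and the marginal costs $q_jp^M_j$ agree. Summing \eqref{swing} gives the power balance, so $p^M=p^*$. \pfend

\pf{Theorem~\ref{th:main}}
The numbers $q_jp^*_j$ are all equal, so \eqref{ctrl} gives
\[
\sum_G\frac{(y_j-p_j^*)^2-(w_j-p_j^*)^2}{\lambda_j}=-2\pi^T\mathcal L\pi+\sum_G\lambda_jq_j^2(\mathcal L\pi)_j^2 .
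\]
By the Cauchy--Schwarz inequality and Design condition~\ref{dc}, the last sum is at most $\frac12\sum_{j,k}\alpha_{jk}(\pi_j-\pi_k)^2=\pi^T\mathcal L\pi$. Also $(w_j-p^*_j)^2=e_j^2-4\lambda_j\omega_je_j+4\lambda_j^2\omega_j^2$. Using \eqref{id1} with $\bar p=p_j^*$, we obtain
\begin{equation}\label{diss}
\frac d{dt}(\mathcal V-V)+\sum_G\Big[\omega_je_j-\lambda_j\omega_j^2+\frac{r_jv_j^2}{4\lambda_j}\Big]\le-\frac14\pi^T\mathcal L\pi .
\end{equation}
This holds for every signal $\omega_G$, and with $p^*$ replaced by any multiple of $a$. In particular, the scheme is $r$-passive.

(i) Combining \eqref{diss} with \eqref{Vdot} gives $\dot{\mathcal V}+\dot J\le-\frac14\pi^T\mathcal L\pi\le0$. After a load step, $\xi_j(0)-h_jp_j^*=-h_ja_jd$, so Lemma~\ref{le:lq} gives the stated value of $\mathcal V(0)$.

(ii) Take as state $\eta$, $\xi$ and the frequencies of the buses with inertia. The other frequencies are functions of $\eta$. In $\mathcal D$ we have $(\eta_{jk}-\eta^*_{jk})(\sin\eta_{jk}-\sin\eta_{jk}^*)>0$ unless $\eta_{jk}=\eta^*_{jk}$. So each line term of $V$ is nonnegative on $\mathcal D$, and evaluating it at $\eta_{jk}=\pm\pi-\eta^*_{jk}$ shows that $V\ge V_c$ on the boundary of $\mathcal D$. Hence $\{\eta\in\mathcal D,\ \mathcal V\le\ell\}$ is compact and forward invariant for $\ell<V_c$.

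Consider an invariant subset on which $\dot{\mathcal V}=0$. There $\omega=0$, $v=0$ and $\mathcal L\pi=0$. So the marginal costs agree, \eqref{swing} gives the power balance, and $p^M=p^*$. Since $u_j$ is constant and $x_j$ is bounded on the whole time axis, $\xi_j=h_jp_j^*$. Subtracting the equilibrium equations from \eqref{swing} and multiplying by $\theta-\theta^*$ gives
\[
\sum_Eb_{jk}(\eta_{jk}-\eta^*_{jk})(\sin\eta_{jk}-\sin\eta^*_{jk})=0,
\]
so $\eta=\eta^*$. LaSalle's principle now gives convergence.

On a linearized network $\mathcal V$ is a positive definite quadratic form, and the same argument gives global asymptotic stability. This proves local exponential stability. It also proves (iii), once \eqref{perf} is shown.

The numbers $a_jq_j$ are all equal, so \eqref{id2} and \eqref{ctrl} give
\[
\frac d{dt}\sum_G\frac{a_j}{\lambda_j}h_j^TP_j\xi_j=-2a^T\omega_G .
\]
The total change of $\xi_j$ is $h_ja_jd$, and the first part of \eqref{perf} follows by integration. The second follows from \eqref{guar}, since $\frac12M\omega_c^2\le V$ in $\mathcal D$. \pfend

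\medskip
For a linear scheme started at rest, write $\hat u=-\mathcal K(s)\hat\omega_G$ and $Y=\lambda+g\mathcal K$. Then
\begin{equation}\label{Y}
\hat p^M=-(Y-\lambda)\hat\omega_G,\qquad \hat w=-(Y+\lambda)\hat\omega_G .
\end{equation}
The next lemma describes the structure of the schemes in Theorem~\ref{th:time}.

\begin{lemma}\label{le:schur}
Let a linear scheme be either plug-and-play, in which case we take $r=0$, or $r$-passive with $r>0$. Then there is a Schur matrix $S$ such that
\begin{equation}\label{fact}
\lambda^{-1/2}\hat p^M=HS\,\lambda^{-1/2}\hat w .
\end{equation}
In the first case $Y$ is positive real.
\end{lemma}

\noindent\emph{Proof:}
Steps 1 to 3 treat the plug-and-play case.

\emph{Step 1: the admittances of admissible networks.} For a linearized admissible network, let $\mathcal N(s)$ be the Schur complement onto $G$ of $\diag(M_js+\Lambda_j-\lambda_j)+L/s$. It is continuous on $\{\Re s\ge0,\ s\ne0\}$, since the eliminated block has positive definite Hermitian part there. These functions are closed under multiplication by positive numbers. They are also closed under addition: take disjoint copies of the buses outside $G$, and add the inertias, excess dampings $\Lambda_j-\lambda_j$ and line weights on $G$.

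Fix $\nu>0$, and let $\mathcal S$ be the closure of the set of matrices $\mathcal N(\ii\nu)$. It is a closed convex cone. We claim that it contains $\delta I+\ii X$ for every $\delta\ge0$ and every real symmetric $X$.

Since the rest of a network can be scaled to zero, $\mathcal S$ contains the admittance of any single element. Excess damping gives $\delta I$. A machine of inertia $m$ and vanishing damping, joined by unit lines to the buses of a set $Q\subseteq G$ with indicator vector $\one_Q$, gives
\[
\frac1{\ii\nu}\Big(\diag(\one_Q)-\frac{\one_Q\one_Q^T}{|Q|-m\nu^2}\Big),\qquad m\nu^2\ne|Q| .
\]
Multiply this by $\big||Q|-m\nu^2\big|$ and let $m\nu^2\to|Q|$ from either side. It follows that $\pm\ii\one_Q\one_Q^T\in\mathcal S$. The matrices $\one_Q\one_Q^T$ with $|Q|\le2$ span the real symmetric matrices, which proves the claim.

\emph{Step 2: $\Re x^HY(\ii\nu)x\ge0$ for all $x$.} Take $\nu>0$ such that $\ii\nu$ is not an eigenvalue of the system formed by the scheme and the generators. Suppose that $\Re x^HY(\ii\nu)x<0$. If $|G|\ge2$, we perturb $x$ so that $\Re x$ and $\Im x$ are linearly independent.

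Let $f$ be any vector with $\Re x^Hf>0$. Put $\delta=\Re x^Hf/|x|^2$ and $f'=-\ii(f-\delta x)$. Then $x^Hf'$ is real, which means that $(\Re x)^T\Im f'=(\Im x)^T\Re f'$. This is the condition for a real symmetric $X$ with $X\Re x=\Re f'$ and $X\Im x=\Im f'$ to exist. If $|G|=1$, take $X=f'/x$. In either case $f=(\delta I+\ii X)x$.

So the closure of the convex set $\{\mathcal N(\ii\nu)x\}$ contains the open half-space $\{\Re x^Hf>0\}$, and hence so does the set itself. The point $-Y(\ii\nu)x$ belongs to this half-space. It therefore lies in the interior of a full-dimensional simplex with vertices $\mathcal N_k(\ii\nu)x$.

By continuity, $-Y(s_0)x$ lies inside the simplex with vertices $\mathcal N_k(s_0)x$ for all $s_0\in\mathbb C_+$ near $\ii\nu$. The corresponding convex combination of the $\mathcal N_k$ comes from an admissible network with $(\mathcal N(s_0)+Y(s_0))x=0$. On that network the closed loop has a solution with $\omega_G=xe^{s_0t}$. This contradicts the plug-and-play property.

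\emph{Step 3: factorization.} By Step 2, $\det(Y+\lambda)\not\equiv0$. Thus $\hat u=U\hat w$ with $U=\mathcal K(Y+\lambda)^{-1}$.

Consider the network with $N=G$, $M_j=\epsilon$, $\Lambda_j=2\lambda_j$ and Laplacian $\epsilon L_0$, where $L_0$ is fixed. The transfer function from demand to $u$ is
\[
U_\epsilon=\mathcal K\big(Y+\lambda+\epsilon(sI+L_0/s)\big)^{-1},
\]
and it has no poles in $\mathbb C_+$. As $\epsilon\to0$, $U_\epsilon\to U$ uniformly on a small circle around any given point of $\mathbb C_+$. Hence $U$ has no poles in $\mathbb C_+$.

Put $S=\lambda^{-1/2}RU\lambda^{1/2}$. It satisfies \eqref{fact} and has no poles in $\mathbb C_+$. By \eqref{Y}, for $\hat\omega_G=x$,
\begin{equation}\label{scat}
|\lambda^{-1/2}\hat w|^2-|\lambda^{-1/2}\hat p^M|^2=4\Re x^HYx .
\end{equation}
Since $|H_j|=1$ on the imaginary axis, Step 2 gives $\|S\|\le1$ at all but finitely many points of the axis. Thus $S$ is Schur. Since $H$ is Schur as well, \eqref{fact} and \eqref{scat} show that $Y$ is positive real.

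\emph{Step 4: the $r$-passive case.} Jumps of $\omega_G$ may not cause jumps of $u$, so $\mathcal K$ is strictly proper. Hence $Y+\lambda$ has a proper inverse, and $w$ can be regarded as the input. Inequality \eqref{pass} reads
\[
\int_0^T\sum_G\frac{(p_j^M)^2+r_jv_j^2}{\lambda_j}\,dt\le\int_0^T\sum_G\frac{w_j^2}{\lambda_j}\,dt .
\]
So the transfer function from $\lambda^{-1/2}w$ to $(p_j^M/\sqrt{\lambda_j},\ \sqrt{r_j/\lambda_j}\,v_j)_{j\in G}$ is Schur. In particular, $U=\mathcal K(Y+\lambda)^{-1}$ has no poles in $\mathbb C_+$. By the last identity in \eqref{HR}, $S=\lambda^{-1/2}RU\lambda^{1/2}$ has norm at most one on the imaginary axis. Hence $S$ is Schur and satisfies \eqref{fact}. \pfend

\pf{Theorem~\ref{th:time}}
The system is linear and finite-dimensional, so $\omega$ and $p^M$ converge exponentially. Hence $\hat\omega_G$ is analytic at $0$, and $s\hat p^M\to ad$ as $s\to0$. Substituting $w=p^M-2\lambda\omega_G$ in \eqref{fact} gives
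\begin{equation}\label{loop}
(I-HS)\lambda^{-1/2}\hat p^M=-2HS\lambda^{1/2}\hat\omega_G .
\end{equation}
Let $\chi=\lambda^{-1/2}a$. Multiplying \eqref{loop} by $s$ and letting $s\to0$ gives $S(0)\chi=\chi$. Since $S(0)$ is a real contraction, also $\chi^TS(0)=\chi^T$.

Now multiply \eqref{loop} by $\chi^T$ and let $s\to0$. Using \eqref{HR}, we obtain
\[
d\Big(\sum_G\tau_j(r_j)\chi_j^2-\chi^TS'(0)\chi\Big)=-2\int_0^\infty a^T\omega_G\,dt .
\]
For real $\sigma\ge0$ we have $\chi^TS(\sigma)\chi\le|\chi|^2=\chi^TS(0)\chi$. Thus $\chi^TS'(0)\chi\le0$. Since $\sum_G\tau_j(r_j)\chi_j^2=2\Theta_r$, the theorem follows. \pfend

\pf{Proposition~\ref{pr:nl}}
Here $p^M_j-p_j^0=e_j+a_jd$. By \eqref{Vdot}, along the closed-loop solution,
\[
-d\int_0^Ta^T\omega_G\,dt\ge W(T)+V(T)-V(0).
\]
Since $V(T)\to0$, it suffices to prove that $\liminf W(T)\ge\frac12\Theta_0d^2$.

Take $H_j$ for $r_j=0$, and let $\phi_j$ have the transform $(1-H_j(s))/s$. It is a linear combination of functions $t^ke^{-zt}$, where $z\in\mathbb C_+$ is a zero of $g_j$ of multiplicity greater than $k$. Hence $\phi_j$ is orthogonal on $[0,\infty)$ to the response from rest of $g_j$, or of $H_j$, to any bounded input. In particular it is orthogonal to the step response $1-\phi_j$ of $H_j$. So $\int\phi_j^2=\int\phi_j=\tau_j$.

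Drive the scheme by the closed-loop signal $\omega_G$ up to time $T$, and afterwards by $\omega_j(T+t)=a_jd\,\phi_j(t)/(2\lambda_j)$. By causality the value $W(T)$ is unchanged. After $T$, the signal $p^M_j-p_j^0$ is the sum of three terms: the constant $a_jd$, the response of $g_j$ to a bounded input, and a free response that tends to zero uniformly as $T\to\infty$. Therefore
\[
0\le W(\infty)=W(T)+\sum_G\tau_ja_j^2d^2\Big(\frac1{4\lambda_j}-\frac1{2\lambda_j}\Big)+o(1)=W(T)-\tfrac12\Theta_0d^2+o(1).
\]
This is the required bound. \pfend

\pf{Theorem~\ref{th:nadir}}
(i) Let $\Omega$ be the supremum, which we may assume finite. Evaluate all transforms at a real $\sigma>0$ with $\det H(\sigma)\ne0$. Then $|\hat\omega_j|\le\kappa:=\Omega/\sigma$.

Put $t_j=z_j/\sigma+\sigma/z_j>2$. From $|H_j(\sigma)|\le|z_j-\sigma|/(z_j+\sigma)$ we get $H_j^{-2}-1\ge4/(t_j-2)$. Lemma~\ref{le:schur} gives $|\lambda^{-1/2}H^{-1}\hat p^M|\le|\lambda^{-1/2}\hat w|$, and so
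\[
\sum_G\frac{(\hat p^M_j)^2}{\lambda_j(t_j-2)}\le\sum_G\big(\lambda_j\hat\omega_j^2-\hat p_j^M\hat\omega_j\big).
\]
Let $\Pi=\sum_G|\hat p^M_j|$, $\ell=\sum_G\lambda_j$ and $\ell'=\sum_G\lambda_j(t_j-2)$. The Cauchy--Schwarz inequality gives $\Pi^2/\ell'\le\ell\kappa^2+\Pi\kappa$, which implies $\Pi\le(\ell+\ell')\kappa$.

Summing the transformed swing equations gives $|d|/\sigma\le\Pi+(M\sigma+\Lambda)\kappa$. Since $\Lambda=\Lambda_0+\ell$, we obtain
\[
|d|\le\Omega\Big(\Lambda_0+\sigma\Big(M+\sum_G\frac{\lambda_j}{z_j}\Big)+\frac1\sigma\sum_G\lambda_jz_j\Big).
\]
This extends to all $\sigma>0$ by continuity. Minimizing over $\sigma$ proves (i).

(ii) Let $m=(M_j/M)_{j\in N}$, and extend $Y$ by zeros to all buses. Then $\hat\omega_c=-dZ(s)/s$, where
\[
Z(s)=m^T\big(\diag(M_js+\Lambda_j-\lambda_j)+L/s+Y(s)\big)^{-1}m .
\]
By Lemma~\ref{le:schur}, $Z$ is positive real. Since $Y$ is proper, $sZ(s)\to1/M$. With $\mu$ as in (F2),
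\[
\omega_c(t)=-d\int\frac{\sin\nu t}{\nu}\,d\mu(\nu).
\]
The transform $\hat u$ has no poles in $\mathbb C_+$, so $\hat p^M(z)=0$. The swing equations at $s=z$, and the Cauchy--Schwarz inequality with the vector $\one$, give
\[
Z(z)=m^T\big(\diag(M_jz+\Lambda_j)+L/z\big)^{-1}m\ge\frac1{Mz+\Lambda}.
\]
Put $\nu_0^2=\Lambda z/M$, $\epsilon=\Lambda/(Mz)\le\frac18$ and $x=\nu^2/\nu_0^2$. In terms of the probability measure $M\mu$, the last inequality says that the mean of $1/(1+\epsilon x)$ is at least $1/(1+\epsilon)$. At $t=\pi/(2\nu_0)$, the quantity $-M\nu_0\omega_c(t)/d$ is the mean of $f(x)=\sin(\pi\sqrt x/2)/\sqrt x$. As $M\nu_0=\sqrt{M\Lambda z}$, it suffices to show that
\begin{equation}\label{tangent}
f(x)\ge1+\frac{(1+\epsilon)^2}{2\epsilon}\Big(\frac1{1+\epsilon x}-\frac1{1+\epsilon}\Big),\qquad x\ge0 .
\end{equation}

We have $f(1)=1$ and $f'(1)=-\frac12$. Write $f(x)=1-\frac12(x-1)+(x-1)^2\psi(x)$. Then \eqref{tangent} is equivalent to $\psi(x)\ge\epsilon/(2+2\epsilon x)$, and so follows from $\psi(x)\ge1/(16+2x)$.

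For $x\ge7$ we have $f(x)>-0.4$, and hence
\[
(x-1)^2\Big(\psi(x)-\frac1{16+2x}\Big)=f(x)-1+\frac{9(x-1)}{2(8+x)}\ge-1.4+1.8>0 .
\]

For $x\le7$ we use $c(x)=\cos\sqrt x$, which satisfies $c'(x)=-\frac12\int_0^1c(u^2x)\,du$. By induction, each $|c^{(k)}|$ attains its maximum over $[0,\infty)$ at $0$. Since $f(x)=\int_0^{\pi/2}c(t^2x)\,dt$, it follows that $|f'''|\le|f'''(0)|=(\pi/2)^7/840$. Also $f''(0)=(\pi/2)^5/60$.

The function $\psi(x)$ is the divided difference of $f$ at $1,1,x$. It is therefore half an average of $f''$, over points whose mean is $(2+x)/3$. This gives
\[
\psi(x)\ge\frac12\Big(\frac{(\pi/2)^5}{60}-\frac{(\pi/2)^7}{840}\cdot\frac{2+x}3\Big)\ge0.07-0.0047x .
\]
The concave function $(0.07-0.0047x)(16+2x)$ exceeds $1$ at $x=0$ and at $x=7$, and hence in between. This proves \eqref{tangent}. \pfend

\pf{Theorem~\ref{th:minimax}}
In both parts the demand at each $j\in G$ rises by $a_jd$, and the other demands are unchanged. The equilibrium flows then stay the same. Norms and inner products are those of $L^2(0,T)$. We may assume $v\in L^2$, since otherwise $J(T)=\infty$.

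Let $(e_j^\circ,v_j^\circ)$ minimize $\|e_j\|^2+r_j\|v_j\|^2$ from the initial state $\xi_j(0)-h_jp_j^*=-h_ja_jd$. This pair is proportional to $d$. By (F3) and Lemma~\ref{le:lq}, we can fix $T$ so that
\[
c_T:=\sum_G\frac{\|e_j^\circ\|^2+r_j\|v_j^\circ\|^2}{4\lambda_j}\ge\Big(1-\frac\varepsilon2\Big)\tfrac12\Theta_rd^2 .
\]
For any input, the optimality of $v_j^\circ$ gives
\begin{equation}\label{orth}
\langle e_j^\circ,e_j-e_j^\circ\rangle+r_j\langle v_j^\circ,v_j-v_j^\circ\rangle=0 .
\end{equation}
Let $\varrho^2=\sum_G\|v_j-v_j^\circ\|^2$. Below, $c_0>0$ and $c_1$ denote constants that depend only on $T$, $r$, $\lambda$, $a$ and the generators. In particular, $\|e_j-e_j^\circ\|\le c_1\varrho$.

(i) Put $\delta_j=2\lambda_j\omega_j-e_j^\circ$. By \eqref{Vdot} and \eqref{orth},
\[
V(T)+J(T)-V(0)=c_T+\sum_G\frac{r_j\|v_j-v_j^\circ\|^2+2\langle\delta_j,e_j-e_j^\circ\rangle-\|\delta_j\|^2}{4\lambda_j}.
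\]
Suppose that, for some $\epsilon\in(0,1)$ and every input,
\begin{equation}\label{close}
\|\delta_j\|\le3\epsilon(|d|+\varrho),\qquad j\in G .
\end{equation}
Then the right-hand side is at least $c_T+c_0\varrho^2-c_1\epsilon(d^2+\varrho^2)$. For small $\epsilon$ this proves (i). It remains to build a network for which \eqref{close} holds.

Choose a trigonometric polynomial $\varphi_j$ with $\|2\lambda_j\varphi_j-e_j^\circ/d\|\le\epsilon$, and let $0,\nu_1,\dots,\nu_n$ be its frequencies. Apply Foster's theorem (F2) to
\[
Z(s)=\frac1{n+1}\Big(\frac1s+\sum_{k=1}^n\frac s{s^2+\nu_k^2}\Big).
\]
It shows that $Z$ is the transfer function from injected power to frequency at the hub of an undamped linearized star. The hub has unit inertia and is joined by lines $b_k$ to machines of inertia $m_k$. The hub frequency $1+\sum_k\cos\nu_kt$ therefore occurs in a free motion of this star, and so do linear combinations of its translates. In particular, some initial state produces the hub frequency $\varphi_j$.

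Multiply that initial state by $d$, give the outer machines a positive damping, and restore the sinusoidal flows. If $|d|$ and this damping are small enough, the resulting hub frequency $\omega_j^{\rm f}$ satisfies $2\lambda_j\|\omega_j^{\rm f}-d\varphi_j\|\le\epsilon|d|$. Fix such a $d$, the same for all $j$.

Now multiply all inertias, dampings and susceptances of each star by a factor $\kappa\ge\max(1,\max_GM_j)$. Identify the hub of star $j$ with bus $j$ of the given network, whose inertia becomes $\kappa$. After division by $\kappa$, the equations of the star are those of its free motion, plus a forcing term $(e_j-\Lambda_j\omega_j+\zeta_j)/\kappa$ at the hub. Here $\zeta_j$ is the deviation of the inflow on the original lines. It is bounded by $2\sum_kb_{jk}$, whatever the state.

The sine is globally Lipschitz, so Gronwall's inequality gives $\|\omega_j-\omega_j^{\rm f}\|\le c_2(1+\varrho)/\kappa$, with $c_2$ independent of $\kappa$ and of the input. For large $\kappa$ we thus have $2\lambda_j\|\omega_j-\omega_j^{\rm f}\|\le\epsilon(|d|+\varrho)$. Adding the three estimates gives \eqref{close}.

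(ii) Take $N=G$, $\Lambda_j=2\lambda_j$ and zero equilibrium flows, and start the network at rest. Then $V(0)=0$ and
\[
J(T)=\sum_G\frac{\|2\lambda_j\omega_j\|^2+r_j\|v_j\|^2}{4\lambda_j}.
\]
Put $\delta_j=2\lambda_j\omega_j-e_j$, and let $\zeta_j$ be the inflow on the lines at bus $j$. Then $\delta_j(0)=a_jd$ and $\dot\delta_j=-(2\lambda_j/M_j)(\delta_j-\zeta_j)-\dot e_j$. Hence
\[
\|\delta_j\|\le|a_jd|\sqrt{\frac{M_j}{4\lambda_j}}+\|\zeta_j\|+\frac{M_j}{2\lambda_j}\|\dot e_j\| .
\]
We have $\|\dot e_j\|\le c_1(|d|+\varrho)$ and $|\zeta_j|\le\sum_kb_{jk}$. For small enough inertias and susceptances, it follows that $\|\delta_j\|\le\epsilon(|d|+\varrho)$ for every input.

Finally, $\|e_j+\delta_j\|^2\ge\|e_j\|^2-2\|e_j\|\|\delta_j\|$ and $\|e_j\|\le c_1(|d|+\varrho)$. With \eqref{orth} this gives $J(T)\ge c_T+c_0\varrho^2-c_1\epsilon(d^2+\varrho^2)$. Taking $\epsilon$ small proves (ii). \pfend

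\end{document}
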